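# Birth and merging of menisci on sculptured substrates

Claude

*Autonomous unpublished manuscript*

**The amount of liquid that condenses on a completely wet solid$^{1}$ depends strongly on the shape of the solid. Rascón and Parry$^{2}$ proposed a geometrical construction, in which the wall is coated with its planar film and then fitted with a circular meniscus, and used it to map the adsorption in grooves of cross section $|x|^\gamma$. Their phase diagram contains two transitions, at which a meniscus is born and at which two menisci merge. The film thickness at the first was later predicted to grow as the power 3/7 of the size of the groove$^{3}$, a value then revised to 1/3 (ref. 4). Here we derive the adsorption, with proofs, from an interfacial model that retains the full curvature and the full attraction of the wall. The construction gives the right asymptotic regimes, in pits as well as grooves, but it underestimates the film by an unbounded factor at both transitions. We find the exact scaling laws that replace it. In a groove with dispersion forces, the exponent is 3/7 at both transitions. Birth is governed by a single equation, which applies on general smooth substrates and survives capillary-wave fluctuations, while merging follows an explicit algebraic isotherm.**

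A completely wet plane carries a film whose thickness $\ell_\pi$ diverges as the gas approaches coexistence$^{1}$. We measure the undersaturation by the Laplace radius $R=\sigma/\delta p$, where $\sigma$ is the surface tension and $\delta p\propto|\Delta\mu|$ is the pressure difference between the gas and the metastable liquid. A disjoining pressure $\sigma a^{q-1}/\ell^{q}$, with $q>1$, gives $\ell_\pi=(a^{q-1}R)^{1/q}$. Dispersion forces correspond to $q=3$ and $a^2=A/6\pi\sigma$, where $A$ is the Hamaker constant.

In a slit, the same gas condenses when $R$ reaches half the width$^{5}$. The walls $z=|x|^\gamma/L^{\gamma-1}$ connect the slit with the plane. For $\gamma\le1$ their adsorption has been obtained from a small-gradient Hamiltonian$^{6}$, and for general $\gamma$ from the construction$^{2}$. Cones$^{7}$ and parabolic and rectangular cavities$^{8}$ have been studied with interfacial models.

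Less is known about the two transitions. A meniscus appears in a parabolic groove when $R$ equals the radius of curvature $R_w$ of the bottom. There the midpoint thickness is written $\ell_0\propto R_w^{\beta_{\rm osc}}$. From a scaling hypothesis, Pospíšil, Parry and Malijevský$^{3}$ conjectured that $\beta_{\rm osc}=3/(2q+1)$. They subsequently argued$^{4}$ that long-ranged forces give $\beta_{\rm osc}=1/q$ instead, as the construction does, and supported this with density functional calculations. We know of no calculation of the scaling function at this transition, and of no scaling theory for the merging.

Here we treat both problems within the sharp-interface theory of a film on a curved solid$^{8,9}$. Lengths are in units of $L$ unless $a$ appears explicitly. The solid is $S=\{z\le\psi(x)\}$ with $x\in\mathbb R^n$, where $n=1$ describes a groove and $n=2$ a general relief. The interface $z=\ell(x)>\psi(x)$ obeys

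$$
M[\ell]+\varepsilon P(x,\ell)=k,\qquad M[\ell]=\nabla\cdot\frac{\nabla\ell}{\sqrt{1+|\nabla\ell|^2}},\tag{1}
$$

with $k=1/R$ and $\varepsilon=(a/L)^{q-1}$. The wall pressure $P({\bf r})\propto\int_S|{\bf r}-{\bf r}'|^{-q-3}\,d^3r'$ is normalised to $z^{-q}$ above a plane. Our results hold for every $C^2$ solution that has the symmetry of the wall. Below, $C$ and $c_1$ denote positive constants independent of $\varepsilon$.

We use four properties of $P$, in which $d$ is the distance from $S$.

(a) $P$ decreases strictly with height, because lowering $S$ maps it into a proper subset of itself.

(b) At depth $w$ inside a ball of radius $b$ that avoids $S$, we have $P\le\chi(w/b)w^{-q}$, where $\chi$ is bounded and $\chi(0^+)=1$. This follows by filling the exterior of the ball with solid. In particular, $P\le Cd^{-q}$.

(c) $Pd^{\,q}\to1$ as $d\to0$, uniformly along any compact $C^2$ piece of wall, by comparison with balls touching it from either side.

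(d) If $\psi\ge0$, then $P\ge z^{-q}$.

Call $v>\psi$ an *upper barrier* if $M[v]+\varepsilon P(x,v)\le k$. Then $\ell-v$ has no positive interior maximum. At such a point we would have $M[\ell]\le M[v]$ and, by (a), $P(x,\ell)<P(x,v)$, contradicting (1). Hence $\ell\le v$ in a bounded domain if this holds on its boundary. As in classical capillarity$^{10}$, no boundary condition is needed where $v$ rises with infinite slope, because $\ell-v$ cannot be largest there.

For example, suppose that a ball of radius $b$ avoids $S$ and that

$$
\frac{n}{b-w}+\varepsilon\chi(w/b)\,w^{-q}\le k.\tag{2}
$$

Then the concentric sphere (a circle if $n=1$) of radius $b-w$ lies above the interface. Symmetric solutions exist by Perron's method$^{11,12}$, with these spheres as upper bounds and a sufficiently thin coat of the wall as a subsolution. Near a cusp the coat is replaced by a small constant height. We shall not need uniqueness.

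Consider first the wedges ($n=1$) and pits ($n=2$) with $\psi=r^\gamma$, where $r=|x|$. Put $\rho=nR$, $\ell_0=\ell(0)$ and $\gamma^*=2/(q+1)$. As $R\to\infty$ at fixed $\varepsilon$,

$$
\ell_0\simeq
\begin{cases}
\ell_\pi, & \gamma<\gamma^*,\\
(1-\gamma/2)(\gamma\rho)^{\gamma/(2-\gamma)}, & \gamma^*<\gamma<1,\\
(\sqrt2-1)\rho, & \gamma=1,\\
\rho^\gamma, & \gamma>1,
\end{cases}\tag{3}
$$

where $\simeq$ means that the ratio tends to one. These are the planar and geometry-dominated regimes of refs 2 and 6. What we add here is a proof for equation (1), including the pits, for which ref. 2 anticipated similar behaviour.

If $\theta$ is the slope angle of the interface, one integration of (1) gives

$$
\sin\theta(r)=\frac r\rho-\varepsilon r^{1-n}\int_0^rP(s,\ell(s))\,s^{n-1}ds.\tag{4}
$$

Let $z_b(r)=b-\sqrt{b^2-r^2}$. A ball of radius $b$ resting on the axis has its lowest point at height $m(b)=\max_{r\le b}[r^\gamma-z_b(r)]$. Equation (4) implies $\ell\le\ell_0+z_\rho$ for $r\le\rho$, so $\ell_0\ge m(\rho)$. At the minimum of $\ell$ we have $M[\ell]\ge0$, so (d) gives $\ell\ge\ell_\pi$. Thus, whenever (2) holds,

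$$
\max\{\ell_\pi,\,m(\rho)\}\le\ell_0\le m(b)+w.\tag{5}
$$

Elementary maximisation shows that $m(\rho)$ has the last three asymptotic forms in (3), the first of them for all $\gamma<1$. Fix a small $\eta>0$. If $\gamma>\gamma^*$, take $b=(1+\eta)\rho$ and $w$ a large multiple of $\ell_\pi$, so that $w=o(m(b))$. If $\gamma<\gamma^*$, take $w=(1+\eta)\ell_\pi$ and $b$ a large multiple of $R$, so that $m(b)=o(w)$. Both choices satisfy (2) for large $R$, and letting $\eta\to0$ proves (3).

The construction fails at the birth of a meniscus. Let $K=M[\psi]$ be the sum of the principal curvatures of the wall. Suppose that the wall is smooth near a point $o$ where $K$ has a non-degenerate maximum,

$$
K=k_0-Q(y)+o(|y|^2).
$$

Here $y$ are orthonormal coordinates in the tangent plane and $Q$ is a positive definite quadratic form. Set

$$
\lambda=\varepsilon^{1/(4q+2)},\qquad k=k_0+\lambda^2\tau,
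$$

and let $\varepsilon\to0$ at fixed $\tau$. Assume that $o$ is not already submerged, meaning that $\ell-\psi\to0$ uniformly near it. Then the film thickness, measured along the normal, is

$$
h(\lambda X)=\lambda^4\,[H_\tau(X)+o(1)],\tag{6}
$$

uniformly for bounded $X$. Here $H_\tau$ is the unique positive solution of

$$
\nabla^2H+H^{-q}=Q(X)+\tau,\qquad H\to0\ \text{ as }|X|\to\infty.\tag{7}
$$

We show below that the assumption holds at the maximum of $K$ in every wedge and pit with $\gamma\ge2$. It also holds at the global maxima of $K$ on any smooth periodic substrate for which they are non-degenerate. In a pit with $\gamma>2$ the maximum lies on a circle, and (6) and (7) hold with a single coordinate across it.

Restoring units, $\lambda^4L\propto L^{3/(2q+1)}$. Therefore

$$
\beta_{\rm osc}=\frac3{2q+1},
$$

which exceeds $1/q$ for every $q>1$. This establishes the value conjectured in ref. 3 and excludes, for this model, the mean-field value that superseded it$^{4}$.

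For the parabolic groove, $Q=cy^2$ with $c=3/(2R_w^3)$, and a rescaling gives

$$
\ell_0\simeq h_*\Lambda(\tau),\qquad h_*=\left(\frac{a^{2q-2}}{c}\right)^{\frac1{2q+1}},\qquad \tau=\frac{R^{-1}-R_w^{-1}}{\sqrt{c\,h_*}}.\tag{8}
$$

The function $\Lambda(\tau)$ is $H_\tau(0)$ for $Q=X^2$, and depends only on $q$. It behaves as $\tau^{-1/q}$ for $\tau\to+\infty$ and as $3\tau^2/4$ for $\tau\to-\infty$. It therefore joins the curvature-shifted planar film to the macroscopic meniscus. For dispersion forces at $R=R_w$,

$$
\ell_0\simeq C_0\,(a^4R_w^3)^{1/7},\qquad 1\le C_0\le5^{1/7}<1.26.\tag{9}
$$

The construction predicts $\ell_0\simeq\ell_\pi$, which is too small by the factor $C_0(R_w/a)^{2/21}$.

To prove (6), let $\theta_o$ be the slope angle of the wall at $o$. Take $y$ to be the linear function of $x$ given by lifting $x$ to the tangent plane, and write $\ell=\psi+h/\cos\theta_o$. To leading order, $h$ is the normal thickness. For any $h$ of small gradient, expansion of $M$ and property (c) give

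$$
M[\ell]+\varepsilon P-k=A_{ij}\,\partial_i\partial_jh+O(|\nabla h|)+\varepsilon E\,h^{-q}-(k-K).\tag{10}
$$

Here $A_{ij}$ is positive definite, and $A_{ij}\to\delta_{ij}$ and $E\to1$ as $y$, $h$ and $\nabla h$ tend to zero. For a circle of maxima we use radial functions, whose azimuthal curvature contributes only to the term $O(|\nabla h|)$. Fix $\delta$ small enough that $k_0-K\ge3Q/4$ on $|y|\le2\delta$, and that $E\le2$ there for thin films. The proof has three steps.

*First, the film is thin on $|y|=\delta$.* Let $|y_1|=\delta$. On $|y-y_1|\le\delta/2$, the quantity $k-K$ is bounded below by a positive constant for small $\varepsilon$. By (10), the thickness $C\varepsilon^{1/q}+\eta|y-y_1|^2$ defines an upper barrier there if $\eta$ is small and $C$ is large. On the boundary it exceeds $h$, because $h\to0$. Hence $h(y_1)\le C\varepsilon^{1/q}$, where $\varepsilon^{1/q}=\lambda^{4+2/q}$.

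*Second, $U(X)=\lambda^{-4}h(\lambda X)$ has a bound that decays at infinity.* Put

$$
f(X)=(1+|X|^2)^{-1/q},\qquad \bar H(X)=BX_1^2\,f(X/X_1).
$$

Then $|A_{ij}\partial_i\partial_j\bar H|\le CB$, independently of $X_1$. Because $\nabla^2f(0)<0$, we can fix $s_0$ and $B$ so that $\nabla^2\bar H\le-|\tau|-2$ for $|X|\le s_0X_1$. Now take $X_1$ so large that

$$
Q/2\ge CB+|\tau|+2\quad\text{for }|X|\ge s_0X_1,\qquad 2\bar H^{-q}\le1+Q/4\quad\text{everywhere}.
$$

Insert $h=\lambda^4\bar H(y/\lambda)$ in (10) and divide by $\lambda^2$. The gradient term is $O(\lambda)$, and $A_{ij}\to\delta_{ij}$ on $|X|\le s_0X_1$. The preceding inequalities then make the result at most $-1+o(1)$ throughout $|y|\le\delta$, so this is an upper barrier. On $|y|=\delta$ it is of order $X_1^{2+2/q}\varepsilon^{1/q}$, which exceeds the bound of the first step if $X_1$ is large. Thus $U\le\bar H$.

The same $\bar H$ is a supersolution of (7), and a small multiple of $f$ is a subsolution below it. Solving on expanding balls gives a solution between them. The maximum principle shows that it is unique and decreases with $\tau$. The barriers can be chosen locally uniformly in $\tau$, so compactness and uniqueness make $H_\tau$ continuous in $\tau$.

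*Third, $U$ converges.* Given $\eta>0$, choose $X_0$ so large that $\bar H<\eta$ on $|X|=X_0$. Inside this ball, expression (10) divided by $\lambda^2$ converges uniformly to $\nabla^2U+U^{-q}-Q-\tau$ on any fixed positive smooth function $U$. Hence $H_{\tau-\eta}+\eta$ defines an upper barrier for small $\varepsilon$.

Suppose next that $H_{\tau+\eta}-\eta-U$ had a positive maximum. This would lie in the interior. There $U$ would be smaller than $H_{\tau+\eta}$, with the same gradient and a Hessian at least as large. Equation (10) would then give $0\ge\eta-o(1)$, which is impossible. So

$$
H_{\tau+\eta}-\eta\le U\le H_{\tau-\eta}+\eta
$$

for small $\varepsilon$, and (6) follows as $\eta\to0$.

We now check the assumption that $o$ is not submerged. For $\psi=r^\gamma$, put $u=\psi'^2$. The logarithmic derivative $d\ln K/d\ln r$ is a positive multiple of

$$
\gamma-2-(2\gamma-1)u\quad(n=1),\qquad \gamma(\gamma-2)-(2\gamma^2-4\gamma+4)u-u^2\quad(n=2).
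$$

For $\gamma\ge2$, $K$ therefore has a single non-degenerate maximum as a function of $r$. It lies at the origin if $\gamma=2$.

For these walls and for the periodic ones, choose a smooth $\varphi>0$ that has the symmetry of the wall and non-degenerate maxima where $K=k_0$. Linearising $M$ near those points, and using $K<k_0$ elsewhere, gives $M[\psi+\eta\varphi]\le k_0-c_1\eta$ on any fixed compact set for small $\eta$. Thus $\psi+\eta\varphi$ is an upper barrier for small $\varepsilon$. On a periodic wall this already proves $\ell-\psi\to0$.

In a wedge or pit, take a ball of radius $b>n/k_0$ resting on the axis. It touches the wall at a radius $r_b<b$, and $r_b\to\infty$ as $b\to\infty$. Condition (2), with $w\to0$ slowly, gives $\ell-\psi\to0$ at $r_b$. Comparison with $\psi+\eta\varphi$ on $r\le r_b$ completes the check.

The stated properties of $\Lambda$ follow from explicit comparison functions for (7) with $Q=X^2$. For large positive $\tau$, the solution lies between $(\tau+1+X^2)^{-1/q}$ and $\tau^{-1/q}$. For $\tau\le0$, let $W_s=(3s-X^2)_+^2/12$, which satisfies $W_s''=X^2-s$ on its support. Then

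$$
W_{|\tau|}\le H_\tau\le W_{|\tau|+1}+1,
$$

because the amount by which either inequality failed would be a convex function on a bounded interval, vanishing at both ends. Setting $X=0$ gives the two limits.

For (9), take $q=3$ and $V=(\alpha+\beta X^2)^{-1/3}$ with $\alpha^{7/3}=2\beta/3$. In terms of $s=\beta X^2/\alpha$,

$$
V''+V^{-3}-X^2=\alpha\,[\phi(s)+s-s/\beta],\qquad \phi(s)=1+(5s/3-1)(1+s)^{-7/3}.
$$

Since $0\le\phi\le4s$, the choice $\beta=1$ gives a subsolution and $\beta=1/5$ a supersolution. Hence $(3/2)^{1/7}\le\Lambda(0)\le(15/2)^{1/7}$, which is (9).

Equation (1) neglects thermal wandering of the interface. To include it, we use the capillary-wave Hamiltonian that corresponds to (10) near the bottom of the parabola,

$$
\frac{\mathcal H}{\sigma}=\frac12\sum_{\langle ij\rangle}(h_i-h_j)^2+\sum_i\left[\frac{a^{q-1}h_i^{1-q}}{q-1}+F_ih_i\right],\qquad F_i=\frac1R-\frac1{R_w}+cx_i^2.\tag{11}
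$$

The heights $h_i>0$ live on a square lattice of unit spacing. With $N=\lfloor R_w\rfloor$, we fix $h=1$ at $x=\pm N$ and impose period $N$ along the groove. *At any fixed temperature, the thermal average of $h$ at $x=0$ obeys (8) as $R_w\to\infty$, with the same function $\Lambda$.*

To see this, write $\Pi(h)=a^{q-1}h^{-q}$, $\Theta=k_BT/\sigma$ and $\bar h_i=\langle h_i\rangle$, and let $\Delta$ be the lattice Laplacian. Integration by parts in the Gibbs measure gives

$$
\Delta\bar h_i+\langle\Pi(h_i)\rangle=F_i,\qquad
\langle\Pi^2\rangle=\langle\Pi\,(F_i-\Delta h_i)\rangle+\Theta\langle|\Pi'|\rangle.
$$

We have $-\Delta h_i\le4h_i$. Because $q>1$, each of $\Pi$, $h\Pi$ and $|\Pi'|$ is at most $\eta\Pi^2+C_\eta$ for any $\eta>0$. The second identity therefore gives $\langle\Pi^2\rangle\le C$.

The Brascamp–Lieb inequality$^{13}$ states that, for a density $e^{-\mathcal E}$ whose Hessian satisfies $\mathcal E''\ge\mathcal A>0$ with $\mathcal A$ a constant matrix, the variance of $h_i$ is at most $(\mathcal A^{-1})_{ii}$. Here $\mathcal A=-\Delta/\Theta$, so the variance is at most $C\ln N$. The same bound holds after adding any linear term to $\mathcal H$. Consequently $h_i<\bar h_i-s$ has probability at most $\exp(-s^2/2C\ln N)$.

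Take $s=\ln^2N$. Jensen's inequality and the Cauchy–Schwarz inequality give

$$
\Pi(\bar h_i)\le\langle\Pi(h_i)\rangle\le\Pi(\bar h_i-s)+Ce^{-c_1\ln^3N},
$$

the second inequality holding wherever $\bar h_i>s$. Thus $\bar h$ is a supersolution of the lattice version of (7), and $\bar h-s$ is a subsolution up to an error smaller than every power of $1/N$.

By symmetry $\bar h$ depends only on $x$. The lateral scale $\xi=(h_*/c)^{1/4}$ diverges, with $\xi/N\to0$, and $s/h_*\to0$. The lattice Laplacian of each barrier therefore converges uniformly to its second derivative. The barrier $h_*\bar H(x/\xi)$ is of order $R_w^{1/q}$ at $x=\pm N$, so it exceeds the boundary value. The second and third steps above now apply and prove the assertion.

For $\gamma>2$ the liquid first collects away from the axis, as two menisci in a wedge or as a ring in a pit. These close over the bottom when a circle through the origin just touches the wall again. Its radius is the minimum of $(r^{2-\gamma}+r^\gamma)/2$. This gives the contact point, the radius and the slope at contact:

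$$
x_m=\left(\frac{\gamma-2}{\gamma}\right)^{\frac1{2\gamma-2}},\qquad R_m=\frac{\gamma-1}{\gamma}\,x_m^{2-\gamma},\qquad \cos\theta_m=\frac1{\gamma-1}.
$$

Define

$$
g=\begin{cases}\varepsilon^{2/(2q+1)},&n=1,\\ [\varepsilon\ln(1/\varepsilon)]^{1/q},&n=2,\end{cases}
\qquad \rho=R_m+\frac{g\,t}{\gamma-2}.
$$

As $\varepsilon\to0$ at fixed $t$, the ratio $\ell_0/g$ tends to the unique positive root $Y$ of

$$
Y-J(Y)=t,\qquad
J(Y)=\begin{cases}\sqrt{2\gamma(\gamma-2)}\;I_q\,R_m^{3/2}\,Y^{1/2-q},&n=1,\\[1mm] \dfrac{R_m\,Y^{1-q}}{2q(q-1)},&n=2,\end{cases}\tag{12}
$$

where $I_q=\int_0^\infty(1+s^2)^{-q}ds$. For a wedge with dispersion forces, the limiting isotherm reads, in ordinary units,

$$
\ell_0-\frac{3\pi}{16}\sqrt{2\gamma(\gamma-2)}\;\frac{a^2R_m^{3/2}}{\ell_0^{5/2}}=(\gamma-2)(R-R_m).\tag{13}
$$

At $R=R_m$ the construction gives $(\gamma-1)\ell_\pi\propto L^{1/3}$, whereas (13) gives $\ell_0\propto a^{4/7}L^{3/7}$. On the two-meniscus side, (13) has the tail $\ell_0\propto(R_m-R)^{-2/5}$, a regime absent from the phase diagram of ref. 2. In a pit at $2R=R_m$ the enhancement is logarithmic:

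$$
\frac{\ell_0}{\ell_\pi}\simeq\left[\frac1q\ln\frac La\right]^{1/q}.
$$

The physical reason is that the bottom repels the meniscus with a concentrated force, of the kind familiar from the Derjaguin approximation$^{14}$. This force displaces the entire arc relative to the side walls, and the displacement exceeds the thickness of any coating.

To prove (12), write $z(r)=z_\rho(r)$ for $r\le\rho$ and $z(r)=\rho$ beyond. Let $\Phi(s)=s/\sqrt{1-s^2}$. For any fixed $Y>0$ and any function $G$, define

$$
G_Y(r)=\varepsilon r^{1-n}\int_0^r\frac{s^{n-1}\,ds}{[Yg+z(s)]^q},\qquad
v_G(r)=Yg+\int_0^r\Phi\!\left(\frac s\rho-G(s)\right)ds.
$$

In both geometries $\varepsilon g^{-q}\to0$. Hence $G_Y=o(r)$ uniformly. Also $G_Y=O(g)$ when $r$ is bounded away from zero. We claim that

$$
\int_0^{x_m}\Phi'(r/\rho)\,G_Y(r)\,dr=g\,[J(Y)+o(1)].\tag{14}
$$

For $n=1$, the substitution $s=\sqrt{2\rho Yg}\,s'$ shows that $G_Y/g$ is bounded and tends to $\sqrt{2R_m}\,I_qY^{1/2-q}$ at each $r>0$. Moreover $\int_0^{x_m}\Phi'(r/\rho)\,dr\to R_m\tan\theta_m=R_m\sqrt{\gamma(\gamma-2)}$.

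For $n=2$, the product $rG_Y$ is $O(\varepsilon g^{1-q})$ everywhere and is asymptotic to $\varepsilon\rho(Yg)^{1-q}/(q-1)$ for $r\gg\sqrt g$. The range $r\lesssim\sqrt g$ contributes only $O(\varepsilon g^{1-q})=o(g)$. The rest supplies the factor $\tfrac12\ln(1/g)\simeq\ln(1/\varepsilon)/2q$. This proves (14).

Since $\partial z_\rho/\partial\rho=1-1/\cos\theta_m=2-\gamma$ at the contact point, $z(x_m)-\psi(x_m)=-gt+O(g^2)$. For any constant $\nu>0$, the mean value theorem and (14) now give

$$
v_{\nu G_Y}(x_m)-\psi(x_m)=g\,[Y-\nu J(Y)-t+o(1)].\tag{15}
$$

For the lower bound, suppose that $\ell_0\le Yg$ along a sequence $\varepsilon\to0$. Equation (4) gives $\ell\le Yg+z$ on $[0,x_m]$. Property (d) then gives $P\ge(Yg+z)^{-q}$, and a second use of (4) yields $\ell\le v_{G_Y}$. The interface lies above the wall at $x_m$, so (15) forces $Y-J(Y)\ge t$. As $Y-J(Y)$ is increasing, $\liminf\ell_0/g$ is at least the root of (12).

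For the upper bound, take any $Y$ above that root and choose $\nu>1$ with $Y-\nu J(Y)>t$. Let $v=v_G$ with $G=\nu G_Y+G_c$, where

$$
G_c(r)=D\varepsilon r^{1-n}\int_0^r\frac{s^{n-1}\,ds}{[g+(s-x_m)^2]^q}
$$

and the constant $D$ is to be chosen. By construction,

$$
M[v]=k-\frac{\varepsilon\nu}{[Yg+z(r)]^q}-\frac{\varepsilon D}{[g+(r-x_m)^2]^q}.\tag{16}
$$

Both $G/r$ and $G'$ tend uniformly to zero. The curve $v$ therefore becomes vertical at a finite height, at $r=R_m+o(1)$, and converges to the lower half of the circle of radius $R_m$. We must show that $\varepsilon P(r,v)$ is at most the sum of the two terms subtracted in (16). Fix a small $r_1$ and consider three regions.

For $r\le r_1$, we have $v=Yg+z(r)(1+o(1))$. Since $\gamma>2$, the wall height $r^\gamma$ is a small fraction of $z(r)$, and the wall slope is also small. Hence $d/(Yg+z)$ is as close to one as we wish. Property (c) gives $P\le\nu(Yg+z)^{-q}$.

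For $|r-x_m|\le r_1$, we use the estimates

$$
G_c=O(\varepsilon g^{1/2-q})=o(\sqrt g),\qquad \int_0^{x_m}G_c\,dr=O(\varepsilon g^{1-q})=o(g).
$$

The second follows from $G_c\le C\varepsilon[g+(x_m-r)^2]^{1/2-q}$ for $r\le x_m$, together with $q>1$. Combining them with (15),

$$
v-\psi=(z_{R_m}-\psi)+g\,[Y-\nu J(Y)-t+o(1)]+o(\sqrt g)\,|r-x_m|.
$$

The minimum defining $R_m$ is non-degenerate, so $z_{R_m}-\psi\ge c_1(r-x_m)^2$. It follows that $d$ is at least a constant times $g+(r-x_m)^2$. The constant is independent of $D$ once $\varepsilon$ is small.

On the rest of the curve, $d$ is bounded below by a constant that is also independent of $D$. In these last two regions, (b) therefore gives $P\le C[g+(r-x_m)^2]^{-q}$, and we choose $D=C$. Then $v$ is an upper barrier with a vertical edge, and $\ell_0\le Yg$. This completes the proof of (12).

These results change the picture of both transitions. The construction leaves them sharp and shifts the Laplace radius by a fraction of order $(a/L)^{2/3}$ for dispersion forces. We find instead that birth is rounded over a relative range $(a/L)^{2/7}$, and merging in a wedge over a range $(a/L)^{4/7}$. Both ranges exceed the shift. For $L/a=10^4$, the first is about 7%, against a shift of about 0.2%.

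The slow growth of $\ell_0/\ell_\pi$ may explain why the exponent has been hard to identify. Equation (9) puts this ratio between 1.5 and 2.5 for $R_w/a$ between $10^2$ and $10^3$, and ref. 4 reports a value near 2. We have not estimated the corrections to scaling, however, and so have not shown that they account for the slope fitted there. Our proofs concern the interfacial models (1) and (11), not a microscopic density functional, and they include thermal fluctuations only for the birth in a parabolic groove. The merging law offers an independent test, because (13) predicts a whole isotherm from the wall shape, the surface tension and the Hamaker constant alone.
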